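# A complete Khinchin theorem for groups acting on Gromov hyperbolic metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fishman, Simmons and Urbański proved a Khinchin theorem for approximation by the orbit of an arbitrary boundary point under a strongly discrete group of isometries of a hyperbolic metric space. Its divergence and convergence parts involve different series. We give a single series which determines the measure of the set of well approximable radial limit points, with no further assumption on the space, the group, or the point. We reduce it to explicit forms for three classes of approximating points, one of which contains all non-radial points. We also show that neither of the two earlier series is a criterion in general, and that the usual monotonicity assumption can be relaxed under purely exponential growth but not in general.

## 1. Introduction

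Khinchin's theorem decides by means of one series whether almost every real number can be approximated by rationals at a given rate. Starting with Patterson [P], it has been extended to approximation by an orbit in the limit set of a discrete group. The most general version is due to Fishman, Simmons and Urbański [FSU, Theorem 8.1]. It uses one series for divergence and another for convergence, and it is silent when the first converges and the second diverges. Its authors close this gap at bounded parabolic points and at points where the Patterson–Sullivan measure obeys an exact power law with the Poincaré exponent. They express doubt that the first series suffices in general.

In this paper we

- close the gap on the radial limit set, for every group and every approximating point (Theorem 3.1);
- make the criterion explicit in several cases, none of which requires geometrical finiteness or any estimate on orbit growth (Theorems 4.1 and 5.1);
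- confirm their doubt, by showing that even the terms of both series together do not determine the answer (Theorem 6.1);
- examine when the monotonicity hypothesis is needed (Theorem 7.1).

**Convention 1.** New results stated in the introduction carry the number of the section containing their proof.

**Convention 2.** The symbols $\lesssim$ and $\asymp$ hide multiplicative constants, and $C$ is a constant which may change from line to line. Unless otherwise indicated, these constants and those in $O(1)$ depend only on the objects in (I)–(III) below.

### 1.1. Preliminaries

Our standing assumptions are those of [FSU, Theorem 8.1]:

- (I) $(X,d)$ is a Gromov hyperbolic metric space with basepoint $o$, not necessarily proper or geodesic. We write $\|x\|=d(o,x)$ and $\langle\cdot|\cdot\rangle=\langle\cdot|\cdot\rangle_o$ for the Gromov product. The boundary $\partial X$ carries a visual metric $D\asymp b^{-\langle\cdot|\cdot\rangle}$.
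- (II) $G\le \operatorname{Isom}(X)$ contains two loxodromic elements without a common fixed point. It is strongly discrete: only finitely many $g$ have $\|g\|:=\|go\|$ below any given bound.
- (III) $\delta$ is the exponent of convergence of $\sum_g b^{-s\|g\|}$, and $\mu$ is an ergodic $\delta$-quasiconformal probability measure on the limit set $\Lambda$. Thus $\mu(gA)\asymp\int_A(g')^\delta\,d\mu$, where $g'(\eta)\asymp b^{2\langle g^{-1}o|\eta\rangle-\|g\|}$.
- (IV) $\xi\in\partial X$ satisfies $\mu(\{\xi\})=0$. We put $\Delta(r)=\mu(B(\xi,r))$, balls being closed.

Let $\Lambda_r$ be the radial limit set. The group is of *divergence type* if $\sum_g b^{-\delta\|g\|}=\infty$. In that case a $\delta$-quasiconformal measure exists, is unique up to bounded density, is ergodic, and is carried by $\Lambda_r$ [DSU, Theorem 1.4.1]. For groups of convergence type, $\mu(\Lambda_r)=0$ by the shadow lemma and the Borel–Cantelli lemma.

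Call $\Phi:(0,\infty)\to(0,\infty)$ a *Khinchin function* if $t\Phi(t)$ is nonincreasing. For $K\ge1$ put
$$r_K(t)=K^{-1}\Phi(Kb^t),\qquad B_{g,K}=B\big(g\xi,r_K(\|g\|)\big),\qquad \mathrm{WA}=\mathrm{WA}_{\Phi,\xi}=\Lambda\cap\bigcap_{K}\bigcup_{g\in G}B_{g,K}.$$
The factor $K^{-1}$ is absent in [FSU]. This makes no difference, since $\Phi(K^2t)\le K^{-1}\Phi(Kt)\le\Phi(Kt)$. The set $\mathrm{WA}\cap\Lambda_r$ is $G$-invariant, so it has measure $0$ or $1$.

We say that a series $S(K)$ *decides* if the following two implications hold:

- if $\mu(\mathrm{WA}\cap\Lambda_r)=1$, then $S(K)=\infty$ for all large $K$;
- if $\mu(\mathrm{WA}\cap\Lambda_r)=0$, then $S(K)<\infty$ for all large $K$.

### 1.2. Khinchin's theorem and its completion

The two series of [FSU] are
$$S_1(K)=\sum_{g\in G} b^{-\delta\|g\|}\Delta\big(b^{\|g\|}r_K(\|g\|)\big),\qquad S_2(K)=\sum_{g\in G} g'(\xi)^\delta\,\Delta\big(r_K(\|g\|)/g'(\xi)\big).$$

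**Theorem 1.1** ([FSU, Theorem 8.1]). *Let $\Phi$ be a Khinchin function.*

*(i) If $S_1(K)=\infty$ for all $K$, then $\mu(\mathrm{WA})=1$.*

*(ii) If $S_2(K)<\infty$ for some $K$, then $\mu(\mathrm{WA})=0$. When $\xi$ is a bounded parabolic point, $S_2$ may be replaced by $S_1$.*

Fix a large constant $\sigma$, depending only on the objects in (I)–(III). Write $x\preceq_\tau z$ if $\langle o|z\rangle_x\le\tau$, which says that $x$ lies roughly on the way from $o$ to $z$. Call $a\in G$ a *$\tau$-prefix* of $g$ if $ao\preceq_\tau go$ and $ao\preceq_\tau g\xi$. Put
$$s(g)=\max\{\|a\|: a\text{ is a $\sigma$-prefix of }g\},\qquad e_K(g)=-\log_b r_K(\|g\|),\qquad I_K(g)=[s(g),e_K(g)).$$
A ray from $o$ into $B_{g,K}$ joins the ray from $go$ to $g\xi$ and follows it until time $e_K(g)$. Its last visit to the orbit of $o$ before joining takes place at time $s(g)$.

Enumerate $G$ in any way, and define the *reduced balls* and the *reduced series* by
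$$B^*_{g,K}=B_{g,K}\setminus\bigcup\big\{B^*_{h,K}: h\text{ precedes }g,\ I_K(h)\cap I_K(g)\ne\varnothing\big\},\qquad S^*(K)=\sum_{g\in G}\mu(B^*_{g,K}).$$

**Theorem 3.1** (Complete Khinchin theorem). *Under the standing assumptions, $S^*$ decides for every Khinchin function. In particular, if $G$ is of divergence type, then $\mu(\mathrm{WA})=1$ when $S^*(K)=\infty$ for all large $K$, and $\mu(\mathrm{WA})=0$ otherwise.*

For $G=\mathrm{SL}_2(\mathbb Z)$ and $\xi=\infty$, the intervals of all $g$ with $g\xi=p/q$ have a common point when $K$ is large. The reduction then ensures that no rational number is counted twice.

**Remark 1.2.** For groups of convergence type we do not obtain a general criterion for the non-radial part of $\mathrm{WA}$, and $S^*$ is not one. Indeed, a Fuchsian group of convergence type with a parabolic point $p$ has an ergodic $\delta$-conformal measure carried by $G(p)$. For a residual set of $\xi\in\Lambda$ we have $p\in\mathrm{WA}_{\Phi,\xi}$. Then $\mu(\mathrm{WA})=1$, although $S^*$ converges.

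### 1.3. Special cases

For $H\subset G$ and $t\ge0$ put
$$B^t_{h,K}=B\big(h\xi,\,b^tr_K(t+\|h\|)\big),\qquad E^H_K(t)=\bigcup_{h\in H}B^t_{h,K},\qquad S_H(K)=\sum_{a\in G}b^{-\delta\|a\|}\mu\big(E^H_K(\|a\|)\big).$$
Thus $S_{\{\mathrm{id}\}}=S_1$. Let $P=\{h\in G:s(h)\le5\sigma\}$, a set which depends on neither $\Phi$ nor $K$.

Recall that $\xi$ is a *Myrberg point* if for all distinct $\zeta_-,\zeta_+\in\Lambda$ there are $g_n\in G$ with $g_no\to\zeta_-$ and $g_n\xi\to\zeta_+$. Myrberg points are radial.

**Theorem 4.1.** *If $\xi$ is not a Myrberg point, and in particular if $\xi\notin\Lambda_r$, then $S_P$ decides for every Khinchin function.*

The next theorem gives conditions under which the original series decide.

**Theorem 5.1.** *Let $\Phi$ be a Khinchin function.*

*(a) Suppose that $\Delta(\lambda r)\lesssim_\xi\lambda^\alpha\Delta(r)$ and $\Delta(r)\lesssim_\xi r^\beta$ for $0<\lambda,r\le1$, where $2\alpha+\beta>2\delta$. Then both $S_1$ and $S_2$ decide. In particular, the first estimate alone suffices if $\alpha>2\delta/3$.*

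*(b) Suppose that $\alpha=\lim_{r\to0}\log\Delta(r)/\log r$ exists and lies in $(2\delta/3,\infty)$. Suppose also that for some $\omega\ge1$ we have $D(g\xi,\xi)\ge b^{-\omega\|g\|}$ for all but finitely many $g$. Then $S_2$ decides.*

The constant $2\delta/3$ in (a) cannot be lowered. At a cusp of rank $k$ of a geometrically finite Kleinian group one has $\Delta(r)\asymp r^{2\delta-k}$ [SV], and $S_2$ does not always decide if $k>4\delta/3$ [FSU, §8.3].

**Corollary 5.4.** *Let $G\le\mathrm{PSL}_2(\mathbb C)$ be a nonelementary Kleinian group, possibly infinitely generated. Suppose that $\mu$ is exact dimensional, of dimension greater than $2\delta/3$. Then for $\mu$-almost every $\xi$, the series $S_2$ decides for every Khinchin function.*

### 1.4. Optimality

One would like a general criterion which, like $S_1$ and $S_2$, does not take overlaps between the balls into account. The next theorem rules out any criterion built from the data in these series.

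**Theorem 6.1.** *There exist a group $G$ of divergence type acting on an $\mathbb R$-tree, points $\xi,\tilde\xi\in\Lambda_r$, and a Khinchin function $\Phi$, satisfying the standing assumptions, such that:*

*(i) $\mu(B(\xi,r))=\mu(B(\tilde\xi,r))$ for all $r$, and there is a bijection $g\mapsto\tilde g$ of $G$ with $\|\tilde g\|=\|g\|$ and $\tilde g'(\tilde\xi)=g'(\xi)$;*

*(ii) $\mu(\mathrm{WA}_{\Phi,\xi})=0$ and $\mu(\mathrm{WA}_{\Phi,\tilde\xi})=1$;*

*(iii) for the point $\xi$, $S_P(K)=\infty$ for all $K$.*

By (i), the two points have the same series $S_1$ and $S_2$. Hence the converse of Theorem 1.1(i) fails at $\tilde\xi$, and the converse of Theorem 1.1(ii) fails at $\xi$. By (iii), Theorem 4.1 does not extend to all Myrberg points.

Finally we consider monotonicity. Call $\Phi$ *admissible* if it is nonincreasing and $t\Phi(t)$ is bounded on $[1,\infty)$. All the definitions above apply to such functions.

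**Theorem 7.1.** *(i) If $\#\{g:\|g\|\le t\}\asymp b^{\delta t}$, then Theorems 1.1(i), 3.1 and 4.1 hold for all admissible $\Phi$.*

*(ii) If $G$ is of divergence type and $\#\{g:\|g\|\le t\}=o(b^{\delta t})$, then for every uniformly radial $\xi$ there is an admissible $\Phi$ such that $S_1(K)=\infty$ for all $K$ but $\mu(\mathrm{WA})=0$.*

For Kleinian groups of divergence type these cases are exhaustive. They correspond to finite and infinite Bowen–Margulis measure [R, Théorème 4.1.1].

**History of Theorem 3.1.** Criteria consisting of a single series were obtained

- for Fuchsian lattices, at parabolic points or (without cusps) hyperbolic fixed points, by Patterson [P];
- at parabolic points of Kleinian lattices by Sullivan [S], and of geometrically finite Kleinian groups by Stratmann and Velani [SV], with the hypothesis on $\Phi$ later reduced to monotonicity in [BDV, §10.3];
- at cusps of geometrically finite groups with regular parabolic growth, by Hersonsky and Paulin [HP] for manifolds and by Bray and Tiozzo [BT] for proper hyperbolic spaces;
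- under our standing assumptions, when $\xi$ is bounded parabolic or $\Delta(r)\asymp r^\delta$, in [FSU].

Beresnevich and Velani [BV] characterize limsup sets of balls of positive measure, for doubling measures, by the existence of a trimmed sequence which has divergent measure sum and is quasi-independent on average. In Theorem 3.1 the trimming is prescribed, no independence remains to be checked, and $\mu$ need not be doubling.

Our Proposition 3.2 develops the iteration over shadows in [FSU, §8.2], where the influence of Ahlfors is acknowledged. Lemmas 2.2 and 4.4 are modelled on the extension lemma and the barrier-free elements of Yang [Y].

## 2. Shadows and prefixes

### 2.1. Gromov products

We use the following relations, also for boundary points [FSU, §2.2]:
$$\langle x|z\rangle_w\ge\min(\langle x|y\rangle_w,\langle y|z\rangle_w)-O(1)\qquad\text{(Gromov's inequality)},$$
$$d(x,y)=\langle y|z\rangle_x+\langle x|z\rangle_y+O(1),\qquad \langle x|z\rangle_y=\langle x|z\rangle+\|y\|-\langle x|y\rangle-\langle y|z\rangle+O(1).$$
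Up to $O(1)$, the relation $x\preceq_\tau z$ thus means $\langle x|z\rangle\ge\|x\|-\tau$. The following are immediate, with $\tau'$ depending only on $\tau$.

- (P1) If $x\preceq_\tau z$ and $\langle z|w\rangle\ge\|x\|-\tau$, then $x\preceq_{\tau+O(1)}w$.
- (P2) If $x\preceq_\tau z$, $y\preceq_\tau z$ and $\|x\|\le\|y\|+\tau$, then $x\preceq_{\tau'}y$.
- (P3) If $x\preceq_\tau y\preceq_\tau z$, then $x\preceq_{\tau'}z$ and $\langle x|z\rangle_y\le\tau'$.

Also, $x\preceq_\tau y$ gives $\|y\|=\|x\|+d(x,y)+O(\tau)$. We abbreviate $\preceq_{O(1)}$ to $\preceq$. In these relations a group element $a$ stands for $ao$.

### 2.2. The geometry of shadows

Let $\operatorname{Shad}(a,\tau)=\{\eta\in\partial X:a\preceq_\tau\eta\}$. A point is radial if, for some $\tau$, it lies in $\operatorname{Shad}(a,\tau)$ for infinitely many $a$. We need two standard facts [FSU, §§2.3, 2.4 and Lemma 8.2].

- (S1) There is $\tau_0$ such that $\mu(\operatorname{Shad}(a,\tau))\asymp_\tau b^{-\delta\|a\|}$ for $\tau\ge\tau_0$. The diameter of this shadow is $\lesssim_\tau b^{-\|a\|}$.
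- (S2) We have $D(a\eta,a\zeta)\asymp\sqrt{a'(\eta)a'(\zeta)}\,D(\eta,\zeta)$. On $a^{-1}\operatorname{Shad}(a,\tau)$, the map $a$ scales distances by a factor $\asymp_\tau b^{-\|a\|}$ and measures by a factor $\asymp_\tau b^{-\delta\|a\|}$.

The formula for $a'$ in (III) also gives, uniformly in $\tau$,
$$\mu(\operatorname{Shad}(a,\tau))\lesssim b^{2\delta\tau-\delta\|a\|}.\tag{2.1}$$
By (P2) and strong discreteness:

- (S3) Each $\eta$ lies in $O_\tau(1)$ shadows $\operatorname{Shad}(a,\tau)$ with $\|a\|$ in a given interval of length $1$.

For $J\subset\mathbb R$ put $w(J)=\sum_{\|a\|\in J}b^{-\delta\|a\|}$. By (S1) and (S3), $w([t,t+1])\lesssim1$.

**Lemma 2.1.** *Let $\tau\ge\tau_0$ and $\mathcal A\subset G$. There is $\mathcal A'\subset\mathcal A$ with disjoint $\tau$-shadows such that every $a\in\mathcal A$ satisfies $k\preceq_{O_\tau(1)}a$ for some $k\in\mathcal A'$, and*
$$\sum_{k\in\mathcal A'}b^{-\delta\|k\|}\asymp_\tau\mu\Big(\bigcup_{a\in\mathcal A}\operatorname{Shad}(a,\tau)\Big).$$

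*Proof.* Select disjoint shadows greedily in order of increasing norm, and apply (P2), (P3) and (S1). ∎

**Lemma 2.2.** *There are a finite set $F\subset G$ and a constant $\tau_1$ with the following property. For all $x,y,z\in X\cup\partial X$, some $f\in F$ satisfies $\langle x|fy\rangle\le\tau_1$ and $\langle x|fz\rangle\le\tau_1$.*

*Proof.* Let $f_1,\dots,f_4$ be high powers of four loxodromic elements with pairwise disjoint fixed point sets. Then $\langle f_i^{\pm1}o|f_j^{\pm1}o\rangle\le\rho$ for $i\ne j$, with $\rho$ independent of the powers, and we may take every $\|f_i\|$ much larger than $\rho$.

A given point has product exceeding $\rho+O(1)$ with at most one $f_io$, and with at most one $f_i^{-1}o$. So for some $f=f_i$, each of $\langle x|fo\rangle$, $\langle y|f^{-1}o\rangle$, $\langle z|f^{-1}o\rangle$ is at most $\rho+O(1)$. Then $\langle fy|fo\rangle\ge\|f\|-\rho-O(1)$, and Gromov's inequality gives $\langle x|fy\rangle\le\rho+O(1)$. The same argument applies to $z$. ∎

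The constants $\tau_0,\tau_1$ and the set $F$ do not depend on $\sigma$. We take $\sigma$ large compared with them and with all quantities denoted $O(1)$ below.

### 2.3. Rescaling balls

Until the end of Section 4 we assume one of the following:

- (A) $\Phi$ is a Khinchin function. In this case put $\ell=1$.
- (B) $\Phi$ is admissible and $\#\{g:\|g\|\le t\}\asymp b^{\delta t}$. In this case fix $\ell$ with $w([t,t+\ell))\asymp1$ for all $t\ge0$.

We take $K$ so large that $r_K(t)\le b^{-t-\sigma-1}$ for $t\ge0$. Since $s(g)\le\|g\|+\sigma$, the intervals $I_K(g)$ are then nonempty. Constants can be absorbed into $K$, because
$$r_{CK}(t-c)\le C^{-1}r_K(t)\qquad(c\ge0,\ C\ge b^c).\tag{2.2}$$
In particular, for each $H\subset G$,
$$\bigcap_KE^H_K(t)\ \text{ does not depend on }t.\tag{2.3}$$

**Lemma 2.3.** *Let $a$ be a $\tau$-prefix of $g=ah$. Then, with $C=C_\tau$,*
$$B_{g,K}\subset\operatorname{Shad}(a,\tau+O(1)),\qquad B_{g,CK}\subset a\big(B^{\|a\|}_{h,K}\big),\qquad a\big(B^{\|a\|}_{h,CK}\big)\subset B_{g,K}.$$

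*Proof.* Points $\eta\in B_{g,K}$ satisfy $\langle\eta|g\xi\rangle\ge\|g\|-O(1)\ge\|a\|-\tau-O(1)$. So (P1) gives the first inclusion.

The ball $B^{\|a\|}_{h,CK}$ has radius at most $1/C$, and $\langle a^{-1}o|h\xi\rangle\le\tau$. For large $C$, Gromov's inequality places this ball inside $a^{-1}\operatorname{Shad}(a,\tau+O(1))$. The other two inclusions now follow from (S2), (2.2), and $\|g\|=\|a\|+\|h\|+O(\tau)$. ∎

**Lemma 2.4.** *There is a constant $C_1$ with the following property. Let $H\subset G$, $a\in G$, and $t\ge0$ with $|t-\|a\||\le\ell$. Put*
$$A_a=\bigcup\big\{af(B^t_{h,C_1K}): f\in F,\ h\in H,\ a\text{ is a $\tau_1$-prefix of }afh\big\}.$$
*Then each set in this union is contained in the corresponding ball $B_{afh,K}$. Moreover $A_a\subset\operatorname{Shad}(a,O(1))$ and*
$$\mu(A_a)\asymp b^{-\delta\|a\|}\mu\big(E^H_{C_1K}(t)\big).$$

*Proof.* If $a$ is a $\tau_1$-prefix of $afh$, then $af$ is an $O(1)$-prefix of it. The inclusions follow from Lemma 2.3 and (2.2).

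By Lemma 2.2, applied to $a^{-1}o$, $ho$ and $h\xi$, every $h\in H$ occurs with some $f$. Hence $E^H_{C_1K}(t)=\bigcup_{f\in F}E_f$ and $A_a=\bigcup_{f\in F}af(E_f)$, where $E_f$ is the union of the balls occurring with $f$. By (S2), $\mu(afE_f)\asymp b^{-\delta\|a\|}\mu(E_f)$. ∎

## 3. Proof of Theorem 3.1 (Complete Khinchin theorem)

Call $g$ a *hit* for $\eta$ if $\eta\in B_{g,K}$. Let $M_K(\eta)$ be the supremum of the sizes of families of hits for $\eta$ whose intervals $I_K(g)$ are pairwise disjoint. By construction, the elements $g$ with $\eta\in B^*_{g,K}$ form such a family. Hence
$$S^*(K)\le\int M_K\,d\mu.\tag{3.1}$$
This family is maximal: the interval of every hit meets the interval of one of its members.

### 3.1. The convergence case

Suppose that $\mu(\mathrm{WA}\cap\Lambda_r)=1$. We show that $S^*(K)=\infty$.

Let $A_a$ be as in Lemma 2.4, with $H=G$ and $t=\|a\|$. By (2.3), $E^G_{C_1K}(t)\supset\mathrm{WA}$, so $\mu(A_a)\asymp b^{-\delta\|a\|}$. Choose $\tau\ge\tau_0$ so large that $A_a\subset\operatorname{Shad}(a,\tau)$ for all $a$, and that the points lying in infinitely many $\tau$-shadows have measure at least $1/2$.

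Put $Y_n=\bigcup\{B_{g,K}:s(g)\ge n\}$. Since $\sigma\ge\tau_1$, this set contains $A_a$ whenever $\|a\|\ge n$. Lemma 2.1, applied to $\{a:\|a\|\ge n\}$, gives $\mu(Y_n)\gtrsim_\tau1$. The sets $Y_n$ decrease, so their intersection has positive measure.

A point of this intersection has hits with $s(g)$ arbitrarily large. By maximality it lies in infinitely many reduced balls. Therefore $S^*(K)=\infty$.

### 3.2. The divergence case

By (3.1), the following proposition completes the proof.

**Proposition 3.2.** *If $\mu(\mathrm{WA}\cap\Lambda_r)=0$, then $\int M_K\,d\mu<\infty$ for all large $K$.*

*Proof.* In this proof constants may depend on $\sigma$. By Lemma 2.3, we can fix $\tau\ge\tau_0$ such that $B_{g,K}\subset\operatorname{Shad}(a,\tau)$ for every $\sigma$-prefix $a$ of $g$.

Disjoint intervals have distinct left endpoints, so $M_K(\eta)\le\#\{a:\eta\in\operatorname{Shad}(a,\tau)\}$. By (S1) this settles groups of convergence type. We may thus assume that $\mu(\Lambda_r)=1$, and hence that $\mu(\mathrm{WA})=0$.

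*Step 1: the quantity $\lambda(K):=\sup_{t\ge0}\mu(E^G_K(t))$ tends to $0$.* We have $\mu(E^G_K(0))\to\mu(\mathrm{WA})=0$. In case (A) the sets $E^G_K(t)$ decrease with $t$, and we are done.

In case (B), apply Lemma 2.4 with $H=G$ to all $a$ with $t\le\|a\|<t+\ell$. The sets $A_a$ lie in $E^G_K(0)$ and have bounded overlap by (S3). Since $w([t,t+\ell))\asymp1$, we obtain $\mu(E^G_{C_1K}(t))\lesssim\mu(E^G_K(0))$.

*Step 2: iteration.* A *chain* is a sequence $g_0,\dots,g_n$ of hits for a common point, with $e_K(g_{i-1})\le s(g_i)$ for $1\le i\le n$. Let $\mathcal A_n$ consist of all $\sigma$-prefixes of maximal norm of the last elements $g_n$ of such chains. Put $O_n=\bigcup_{a\in\mathcal A_n}\operatorname{Shad}(a,\tau)$, so that $\{M_K>n\}\subset O_n$. Let $\mathcal A_n'$ be given by Lemma 2.1.

Take $c\in\mathcal A_{n+1}$, coming from a chain $g_0,\dots,g_{n+1}$, and put $g=g_n$. The set $\operatorname{Shad}(c,\tau)$ meets $B_{g,K}$. Its diameter is $\lesssim r_K(\|g\|)$, because $\|c\|=s(g_{n+1})\ge e_K(g)$. By (2.2),
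$$\operatorname{Shad}(c,\tau)\subset B_{g,K/C}.$$
The element $g$ has a $\sigma$-prefix in $\mathcal A_n$. By (P3), it has an $O_\sigma(1)$-prefix $k\in\mathcal A_n'$. Lemma 2.3 now shows that
$$O_{n+1}\subset\bigcup_{k\in\mathcal A_n'}\Big(k\big(E^G_{K/C}(\|k\|)\big)\cap\operatorname{Shad}(k,O_\sigma(1))\Big).$$
By (S2) and Lemma 2.1,
$$\mu(O_{n+1})\lesssim\lambda(K/C)\sum_{k\in\mathcal A'_n}b^{-\delta\|k\|}\lesssim\lambda(K/C)\,\mu(O_n).$$
The constants are independent of $n$ and $K$. For large $K$ we therefore have $\mu(M_K>n)\le2^{-n}$. ∎

We record the form in which this proposition will be applied.

**Lemma 3.3.** *Suppose that each $\eta$ is assigned a finite graph with $N(\eta)$ vertices, whose independent sets have size at most $M_K(\eta)$. Suppose that it has at most $Q(\eta)$ ordered pairs of equal or adjacent vertices, where $N$ and $Q$ are measurable. Then*
$$\Big(\int N\,d\mu\Big)^2\le\int M_K\,d\mu\int Q\,d\mu .$$

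*Proof.* By Turán's theorem, a graph with $N$ vertices and average degree $\bar d$ has an independent set of size at least $N/(\bar d+1)$. So $N^2\le M_KQ$. Now apply the Cauchy–Schwarz inequality. ∎

## 4. Proof of Theorem 4.1 (Points which are not Myrberg points)

### 4.1. Thin sets

For $H\subset G$ put $\mathcal C_\tau(H)=\{c\in G:c\preceq_\tau h\xi\text{ for some }h\in H\}$. Call $H$ *thin* if $\sum_{c\in\mathcal C_\tau(H)}b^{-\delta\|c\|}<\infty$ for every $\tau$.

**Lemma 4.2.** *If $H$ is thin and $\mu(\mathrm{WA}\cap\Lambda_r)=0$, then $S_H(K)<\infty$ for all large $K$.*

*Proof.* Fix $K$ with $\int M_K\,d\mu<\infty$. Put $t(a)=\ell\lfloor\|a\|/\ell\rfloor$ and $p(t)=\mu(E^H_{C_1K}(t))$. Let $A_a$ be as in Lemma 2.4 with $t=t(a)$, so that $\mu(A_a)\asymp b^{-\delta\|a\|}p(t(a))$. Fix a multiple $T$ of $\ell$.

Given $\eta$, take as vertices the $N(\eta)$ elements $a$ with $\|a\|<T$ and $\eta\in A_a$. For each of them, Lemma 2.4 provides a hit $g_a=afh$, with $f\in F$ and $h\in H$, of which $a$ is a $\tau_1$-prefix. Join $a$ and $k$ if $\|a\|\le\|k\|<e_K(g_a)$. If $\|a\|\le\|k\|$ and the two are distinct and not joined, then $e_K(g_a)\le\|k\|\le s(g_k)$. So independent sets have size at most $M_K(\eta)$.

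Suppose that $a$ and $k$ are joined, with $\|a\|\le\|k\|$ and $g_a=afh$. Since $k\preceq\eta$, (P1) gives $k\preceq g_a\xi$. Then (P2) gives $af\preceq k$. Write $k=afc$. By (P3), $c\in\mathcal C_\tau(H)$ for a fixed $\tau$, and $\|k\|=\|a\|+\|c\|+O(1)$. We may therefore take $Q$ with
$$\int Q\,d\mu\lesssim\int N\,d\mu+\sum_{f\in F}\sum_{c\in\mathcal C_\tau(H)}b^{-\delta\|c\|}\sum_ab^{-\delta\|a\|}p(t(afc)).$$
The inner sum is over those $a$ with $\|a\|\le\|afc\|<T$ and $\|afc\|=\|a\|+\|c\|+O(1)$.

We claim that the inner sum is $\lesssim\int N\,d\mu$. In case (A) this holds because $p$ is nonincreasing. In case (B), group the terms by the value of $t(afc)$. In each group $\|a\|$ ranges over an interval of bounded length. So the inner sum is $\lesssim\sum_{0\le n<T/\ell}p(n\ell)\asymp\int N\,d\mu$.

By thinness, $\int Q\,d\mu\lesssim_H\int N\,d\mu$. Lemma 3.3 bounds $\int N\,d\mu$ independently of $T$. By (2.2), $S_H(CK)<\infty$. ∎

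The set $\{\mathrm{id}\}$ is thin by (S3). So Lemma 4.2 contains Theorem 1.1(i), and extends it to case (B).

### 4.2. The convergence case

**Lemma 4.3.** *Every $g\in G$ can be written as $g=ah$, where $a$ is a $2\sigma$-prefix of $g$ and $h\in P$.*

*Proof.* Let $a$ be a $2\sigma$-prefix of maximal norm. Suppose that $h=a^{-1}g$ has a $\sigma$-prefix $c$ with $\|c\|>5\sigma$. Put $x=ao$ and $y=aco$, and let $z$ be $go$ or $g\xi$. Then $\langle o|z\rangle_x\le2\sigma$ and $\langle x|z\rangle_y\le\sigma$.

Since $\langle y|z\rangle_x\ge4\sigma-O(1)$, Gromov's inequality gives $\langle o|y\rangle_x\le2\sigma+O(1)$. It follows that $\|y\|>\|x\|$ and $\langle o|x\rangle_y\ge3\sigma-O(1)$. A second use of Gromov's inequality gives $\langle o|z\rangle_y\le\sigma+O(1)\le2\sigma$. So $ac$ is a $2\sigma$-prefix of larger norm, a contradiction. ∎

Suppose that $S_P(K)<\infty$. We show that $\mu(\mathrm{WA}\cap\Lambda_r)=0$, and may assume that $G$ is of divergence type.

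Let $Z$ be the set (2.3) for $H=P$. Since $S_P(K)\ge\mu(Z)\sum_ab^{-\delta\|a\|}$, we have $\mu(Z)=0$. Put $\tau=2\sigma+O(1)$, as in Lemma 2.3. By (S2) and the Borel–Cantelli lemma, almost every $\eta$ lies in only finitely many of the sets $a(E^P_K(\|a\|))\cap\operatorname{Shad}(a,\tau)$.

Let $\eta\in\mathrm{WA}$ be such a point. By Lemmas 4.3 and 2.3, for each $K'\ge K$ there is $a$ with $\eta\in a(E^P_{K'}(\|a\|))\cap\operatorname{Shad}(a,\tau)$. Some $a$ must occur for arbitrarily large $K'$, and then $\eta\in a(Z)$. Since $G(Z)$ is null, so is $\mathrm{WA}$.

### 4.3. The divergence case

By Lemma 4.2, it remains to prove the following.

**Lemma 4.4.** *If $\xi$ is not a Myrberg point, then $P$ is thin.*

*Proof.* We first find $m\in G$ such that no $a\in G$ satisfies
$$\langle o|amo\rangle_{ao}\le\sigma\quad\text{and}\quad\langle ao|\xi\rangle_{amo}\le\sigma.\tag{4.1}$$
Let $\zeta_-\neq\zeta_+$ witness that $\xi$ is not a Myrberg point. Choose $y_n=k_no\to\zeta_-$ and $z_n=k_nm_no\to\zeta_+$. Suppose that (4.1) has a solution $a_n$ for every $m=m_n$. Then $g_n=k_na_n^{-1}$ satisfies $\langle g_no|z_n\rangle_{y_n}\le\sigma$ and $\langle y_n|g_n\xi\rangle_{z_n}\le\sigma$.

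Since $\langle y_n|z_n\rangle$ is bounded, both $\langle o|z_n\rangle_{y_n}$ and $\langle o|y_n\rangle_{z_n}$ tend to infinity. For large $n$, Gromov's inequality gives $y_n\preceq_{2\sigma}g_no$ and $z_n\preceq_{2\sigma}g_n\xi$. So $g_no\to\zeta_-$ and $g_n\xi\to\zeta_+$, a contradiction. Hence $m$ exists.

Fix $\tau$. For $c\in\mathcal C_\tau(P)$, use Lemma 2.2 to choose $f\in F$ with $c\preceq cfm$. Put $V_c=\operatorname{Shad}(cfm,\tau_0)$. Then $V_c\subset\operatorname{Shad}(c,O(1))$ and $\mu(V_c)\gtrsim_mb^{-\delta\|c\|}$. We claim that for a large $R=R(\tau,\sigma,m)$ and $c,k\in\mathcal C_\tau(P)$,
$$V_c\cap V_k=\varnothing\quad\text{whenever }\|c\|\ge R\text{ and }\|k\|\ge\|c\|+R.$$

Suppose that $\eta$ lies in both sets, and take $h\in P$ with $k\preceq_\tau h\xi$. Put $x=cfo$ and $y=cfmo$. Since $k\preceq\eta$, we have $\langle\eta|h\xi\rangle\ge\|k\|-\tau-O(1)\ge\|y\|$. By (P1), $x\preceq y\preceq h\xi$, with constants independent of $\sigma$, $\tau$ and $m$. By (P3), $x\preceq_\sigma h\xi$ and $\langle x|h\xi\rangle_y\le\sigma$.

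As $\|cf\|>5\sigma$, the element $cf$ is not a $\sigma$-prefix of $h$. Therefore $\langle o|ho\rangle_x>\sigma$. Since $\langle o|y\rangle_x=O(1)$, Gromov's inequality gives $\langle ho|y\rangle_x\le\sigma$. Thus $a=h^{-1}cf$ satisfies (4.1), and this contradiction proves the claim.

By the claim and (S3), the sets $V_c$ have bounded overlap. So $\sum_c\mu(V_c)<\infty$, and $P$ is thin. ∎

## 5. Proof of Theorem 5.1 (When the original series decide)

In this section $\Phi$ is a Khinchin function. Put
$$\varphi_K(t)=b^tr_K(t),\qquad u(g)=\langle g^{-1}o|\xi\rangle .$$
The function $\varphi_K$ is nonincreasing. We have $g'(\xi)\asymp b^{2u(g)-\|g\|}$ and $\langle go|g\xi\rangle=\|g\|-u(g)+O(1)$.

### 5.1. Two estimates

**Lemma 5.2.** *For $0<\rho\le1$ and $u=u(g)$,*
$$b^{\delta(2u-\|g\|)}\Delta(C^{-1}b^{-2u}\rho)\lesssim\mu\big(B(g\xi,\rho b^{-\|g\|})\big)\lesssim b^{\delta(2u-\|g\|)}\Delta(Cb^{-2u}\rho).$$

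*Proof* (compare [FSU, §8.1]). If $g\eta\in B(g\xi,b^{-\|g\|})$, Gromov's inequality gives $\langle go|g\eta\rangle=\langle go|g\xi\rangle+O(1)$. This means that $\langle g^{-1}o|\eta\rangle=u+O(1)$. Gromov's inequality gives the same conclusion if $\eta\in B(\xi,C^{-1}b^{-2u})$ with $C$ large. In both cases $g'(\eta)\asymp g'(\xi)$. Now apply (S2) and quasiconformality. ∎

In particular, $S_2(CK)\lesssim\sum_g\mu(B_{g,K})$.

**Lemma 5.3.** *For $n\ge0$,*
$$\sum_{u(g)\ge n}b^{-\delta\|g\|}\Delta(\varphi_K(\|g\|))\lesssim\Delta(Cb^{-n})\,S_1(K/C).$$

*Proof.* If $u(g)\ge n$, then $\operatorname{Shad}(g^{-1},\tau_0)\subset B(\xi,Cb^{-n})$. Lemma 2.1, applied to these elements $g^{-1}$, gives a set $\mathcal A'$ with $\sum_{k\in\mathcal A'}b^{-\delta\|k\|}\lesssim\Delta(Cb^{-n})$. Each such $g^{-1}$ equals $ka$, where $k\in\mathcal A'$ and $\|g\|=\|k\|+\|a\|+O(1)$. Monotonicity and (2.2) give $\varphi_K(\|g\|)\le\varphi_{K/C}(\|a\|)$. Now sum over $k$ and $a$. ∎

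### 5.2. Proof of (a)

Group the elements $g$ by $n=\lfloor u(g)\rfloor$. The hypotheses and Lemma 5.3 give
$$S_2(CK)\lesssim\sum_gb^{\delta(2u(g)-\|g\|)}\Delta\big(b^{-2u(g)}\varphi_K(\|g\|)\big)\lesssim_\xi\sum_{n\ge0}b^{(2\delta-2\alpha-\beta)n}S_1(K/C).$$
So if $S_1$ converges for large $K$, then so does $S_2$. Lemma 4.2 with $H=\{\mathrm{id}\}$ and Theorem 1.1(ii) now show that both series decide. ∎

### 5.3. Proof of (b)

By Theorem 1.1(ii), it suffices to assume $\mu(\mathrm{WA}\cap\Lambda_r)=0$ and prove that $\sum_g\mu(B_{g,K})<\infty$ for large $K$. By Proposition 3.2 and Lemma 4.2, both $\int M_K\,d\mu$ and $S_1(K/C)$ are then finite.

Write $B_g=B_{g,K}$ and $L(g)=e_K(g)-\|g\|$. The quantity $L(g)$ is nondecreasing in $\|g\|$, and $\min_gL(g)\to\infty$ as $K\to\infty$. Put $\kappa=1/(4\omega)$, and fix $\varepsilon\in(0,\kappa/4]$, small in terms of $\alpha,\delta,\kappa$. Multiplicative constants may now depend on $\xi$ and $\varepsilon$. The constants in the $O(\cdot)$ terms appearing in exponents depend only on $\alpha$ and $\delta$.

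For every $\gamma>0$ we have $r^{\alpha+\gamma}\lesssim_\gamma\Delta(r)\lesssim_\gamma r^{\alpha-\gamma}$ on $(0,1]$. So Lemma 5.2 gives
$$\mu\big(B(g\xi,b^{-\|g\|-l})\big)\asymp b^{-\delta\|g\|-\alpha l+O(u(g)+\varepsilon l)}\qquad(l\ge0).\tag{5.1}$$
Let $G_0=\{g:u(g)\le\varepsilon L(g)\}$.

*Step 1: elements outside $G_0$.* For these, $L(g)<u(g)/\varepsilon$. Hence
$$\mu(B_g)\lesssim_\gamma b^{(2\delta-2\alpha+2\gamma+2\gamma/\varepsilon)u(g)}\,b^{-\delta\|g\|}\Delta(\varphi_K(\|g\|)).$$
By Lemma 5.3, their total contribution is
$$\lesssim_\gamma S_1(K/C)\sum_{n\ge0}b^{(2\delta-3\alpha+3\gamma+2\gamma/\varepsilon)n}.$$
This is finite for small $\gamma$, since $3\alpha>2\delta$.

*Step 2: counting overlaps.* Fix $g\in G_0$ and put $L=L(g)$. Let $\mathcal N$ be the set of $k\in G_0$ such that $\|k\|\ge\|g\|$, $s(k)<e_K(g)$ and $B_k\cap B_g\ne\varnothing$. For $k\in\mathcal N$ we have
$$\langle k\xi|g\xi\rangle\ge\|g\|+L-O(1).\tag{5.2}$$
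We claim that for $0\le j\le L$ and $n\ge0$,
$$\sum\big\{b^{-\delta\|k\|}:k\in\mathcal N,\ u(k)\le n,\ \|k\|\ge\|g\|+j\big\}\lesssim(L+n)\,\mu\big(B(g\xi,Cb^{n-j-\|g\|})\big).\tag{5.3}$$
For these $k$ we have $\langle ko|k\xi\rangle\ge\|k\|-n-O(1)$. Together with (5.2), this places the shadows $\operatorname{Shad}(k,\tau_0)$ in the ball on the right. It remains to see that any point lies in $O(L+n)$ of these shadows.

By (S3), it lies in $O(L)$ of those with $\|k\|<e_K(g)$. Suppose that it lies in the shadows of $k_1$ and $k_2$, where $\|k_1\|\ge e_K(g)$ and $\|k_2\|\ge\|k_1\|+n$. By (P2) and (P1), $k_1$ is a $\sigma$-prefix of $k_2$. This contradicts $s(k_2)<e_K(g)$. So the remaining norms lie in an interval of length $n$, and (S3) proves the claim.

*Step 3: we show that*
$$\sum_{k\in\mathcal N}\mu(B_g\cap B_k)\lesssim\mu(B_g).\tag{5.4}$$
By (5.1), $\mu(B_k)\asymp b^{-\delta\|k\|-\alpha L(k)+O(\varepsilon L(k))}$ for all $k\in G_0$, including $k=g$. We split $\mathcal N$ into three parts.

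*Case 1: $L(k)>2L$.* Consider the $k$ with $\lceil L(k)\rceil=l$, and apply (5.3) with $j=0$ and $n=\varepsilon l$. The ball there lies in $\operatorname{Shad}(g,n+O(1))$ by (P1). By (2.1), this case contributes
$$\lesssim\sum_{l>2L}l\,b^{-\delta\|g\|-\alpha l+O(\varepsilon l)}\lesssim b^{-\delta\|g\|-3\alpha L/2}\lesssim\mu(B_g).$$

*Case 2: $L(k)\le2L$ and $\|k\|\ge\|g\|+\kappa L$.* Apply (5.3) with $j=\kappa L$ and $n=2\varepsilon L$, and estimate the ball by (5.1). Since $L(k)\ge L$, this case contributes
$$\lesssim L\,b^{-\delta\|g\|-\alpha\kappa L-\alpha L+O(\varepsilon L)}\lesssim\mu(B_g).$$

*Case 3: $L(k)\le2L$ and $\|k\|<\|g\|+\kappa L$.* By (5.2) and Gromov's inequality, $\langle go|ko\rangle\ge\|g\|-2\varepsilon L-O(1)$. So $c=g^{-1}k$ satisfies
$$\|c\|\le(\kappa+4\varepsilon)L+O(1)\le\frac L{2\omega}+O(1),\qquad\langle c\xi|\xi\rangle=\langle k\xi|g\xi\rangle_{go}\ge L-O(1).$$
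For large $K$ this gives $D(c\xi,\xi)<b^{-\omega\|c\|}$. Hence $c$ belongs to a fixed finite set. Each such $k$ contributes at most $\mu(B_g)$, and (5.4) follows.

*Step 4.* Given $\eta$ and $T$, take as vertices the hits $g\in G_0$ with $\|g\|\le T$, and join two of them if their intervals meet. By (5.4), Lemma 3.3 applies with $\int Q\,d\mu\lesssim\int N\,d\mu$. Letting $T\to\infty$ gives
$$\sum_{g\in G_0}\mu(B_g)\lesssim\int M_K\,d\mu<\infty.\qquad∎$$

### 5.4. Proof of Corollary 5.4

Here $b=e$ and $D$ is the chordal metric. Represent $g\ne\mathrm{id}$ by a matrix in $\mathrm{SL}_2(\mathbb C)$, and $\xi$ by a unit vector $v$. Then $D(g\xi,\xi)\asymp|\det(gv,v)|/|gv|$.

The quadratic form $v\mapsto\det(gv,v)$ has norm bounded below, since otherwise $g$ would be close to $\pm I$. It is a product of two linear forms vanishing at the fixed points of $g$. Therefore
$$D(g\xi,\xi)\gtrsim e^{-\|g\|/2}D(\xi,\operatorname{Fix}g)^2.$$
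If $\xi$ fails the second hypothesis of (b), then for every $n$ it lies within $e^{-n\|g\|}$ of $\operatorname{Fix}g$ for infinitely many $g$. Such points form a set of Hausdorff dimension at most $\delta/n$ for every $n$. This set is $\mu$-null, since $\mu$ has positive local dimension almost everywhere. ∎

## 6. Proof of Theorem 6.1 (Two points with the same series)

### 6.1. Free products

Take $b=2$. Consider countably many finite groups $\Gamma$, whose nontrivial elements we call *letters*. Each carries a symmetric norm with $\|xy\|\le\max(\|x\|,\|y\|)$, and letters have norm at least $1$. Let $G$ be their free product. The norm of a reduced word is the sum of the norms of its letters.

The ultrametric space $\Gamma$ is the set of leaves of a finite metric tree. Gluing one copy of this tree for each coset $g\Gamma$ gives an $\mathbb R$-tree $X$, on which $G$ acts with $d(o,go)=\|g\|$. The action permutes the finite trees without changing the factor to which they belong. The boundary is the set of infinite reduced words, with $D=2^{-\langle\cdot|\cdot\rangle}$. Letters $x,y$ of the same factor with $\|x\|<\|y\|$ satisfy $\langle x|y\rangle=\|x\|/2$.

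Put $p_\Gamma=\sum_{x\in\Gamma\setminus\{\mathrm{id}\}}2^{-\|x\|}$, and call $w_\Gamma=p_\Gamma/(1+p_\Gamma)$ the *weight* of $\Gamma$. We use the standard formula for the growth series of a free product. Over the free product of a subfamily of total weight $w<1$, the sum of $2^{-\|g\|}$ is $1/(1-w)$. The words beginning in $\Gamma$ contribute $w_\Gamma/(1-w)$ to this sum.

Our family will have total weight $1$. Then $G$ is strongly discrete and of divergence type, with $\delta=1$. The formula
$$\mu([g])=2^{-\|g\|}/(1+p_\Gamma)\qquad(g\text{ ending in a letter of }\Gamma)$$
is consistent on cylinders. It defines a nonatomic $1$-conformal probability measure, which is ergodic by [DSU, Theorem 1.4.1].

### 6.2. The construction

Generation $0$ consists of two groups of order two, each of weight $1/4$. Let $\iota$ generate one of them. Generation $j\ge1$ will have total weight $2^{-j-1}$.

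The generations before $j$ have total weight $1-2^{-j}$. So their free product contains distinct words $v_{j,1}=\iota,v_{j,2},\dots,v_{j,m}$, with $m=m_j$, which all begin with $\iota$ and satisfy
$$2^{j-3}\le\sum_{i=1}^m2^{-\|v_{j,i}\|}\le2^{j-2}.$$
Take a large integer $L_j$, and put $R_j=2\cdot4^{m+1}L_j$ and $T_j=mR_j$. Let $\Gamma_j=(\mathbb Z/2)^n$ with $n>m$. A vector whose last nonzero coordinate is the $i$th is given the norm $2\cdot4^{\min(i,m+1)}L_j$. Letters of norm $R_j$ are called *long*.

For large $L_j$ we can choose $n$ so that the long letters contribute between $2^{-j}/T_j$ and $3\cdot2^{-j}/T_j$ to $p_{\Gamma_j}$. The other letters contribute at most $2^{m-8L_j}\le2^{-j}/T_j$.

Generation $j$ consists of $m$ copies $\Gamma_{j,1},\dots,\Gamma_{j,m}$ of $\Gamma_j$, and one group of order two which makes up the total weight $2^{-j-1}$. The letter of this last group has norm $j+O(1)$.

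The sum of $\|x\|2^{-\|x\|}$ over the letters of generation $j$ is $\lesssim j2^{-j}$. So the successive letters of a $\mu$-random word have uniformly bounded expected norms. By Markov's inequality, and since letters have norm at least $1$, the expected number of initial subwords of norm at most $T$ is $\asymp T$. That is,
$$U(T):=\sum_{\|a\|\le T}2^{-\|a\|}\asymp T\qquad(T\ge1).\tag{6.1}$$

Let $x_{j,i}\in\Gamma_{j,1}$ and $\tilde x_{j,i}\in\Gamma_{j,i}$ be the copies of the $i$th basis vector. Define the reduced words
$$\xi=\prod_{j\ge1}\prod_{i=1}^{m_j}v_{j,i}\,x_{j,i},\qquad\tilde\xi=\prod_{j\ge1}\prod_{i=1}^{m_j}v_{j,i}\,\tilde x_{j,i}.$$
Call the displayed occurrences of $x_{j,i}$ and $\tilde x_{j,i}$ *marked*. We take $L_j\ge jT_{j-1}$ for $j\ge2$. We also require $L_j/2$ to exceed the sum of $\sum_i\|v_{j,i}\|$ and the norm of the part of $\xi$ preceding $v_{j,1}$. The marked letter $x_{j,i}$ then begins at distance
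$$t_{j,i}\le\tfrac12L_j+\tfrac23(4^i-4)L_j$$
from $o$. Consequently
$$\|x_{j,i}\|/2\ge t_{j,i}+3L_j,\qquad t_{j,i}\le T_j/4.\tag{6.2}$$
Finally, let $\Phi(2^t)=2^{-t-L_j}$, where $j\ge1$ is least with $t\le T_j$. This is a Khinchin function. For fixed $K$ and large $j$,
$$r_K(t)\ge2^{-t-3L_j}\qquad(t\le3T_j/4).\tag{6.3}$$

### 6.3. Proof of (i)

Write $\xi=\xi_1\xi_2\cdots$ and $\tilde\xi=\tilde\xi_1\tilde\xi_2\cdots$ in letters. If $\xi_{n-1}$ or $\xi_n$ is the marked letter $x_{j,i}$, let $\pi_n$ be the automorphism of $G$ exchanging $\Gamma_{j,1}$ and $\Gamma_{j,i}$. Otherwise let $\pi_n=\mathrm{id}$. The neighbours of a marked letter are unmarked and of earlier generations. So $\pi_n$ sends $\xi_{n-1},\xi_n$ to $\tilde\xi_{n-1},\tilde\xi_n$.

Every finite or infinite reduced word other than $\xi$ has a unique form $\xi_1\cdots\xi_{n-1}z$, where $z$ does not begin with $\xi_n$. Send it to $\tilde\xi_1\cdots\tilde\xi_{n-1}\pi_n(z)$. This map $\theta$ is a bijection onto the words other than $\tilde\xi$. It preserves norms and $\mu$, and it satisfies $\langle\theta y|\tilde\xi\rangle=\langle y|\xi\rangle$. Taking $\tilde g=\theta(g^{-1})^{-1}$ proves (i).

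### 6.4. Proof of (ii)

Suppose that $\eta\in B(g\xi,r_1(\|g\|))$, where $T_{j-1}<\|g\|\le T_j$. Put $u=\langle g^{-1}o|\xi\rangle$. The part of the ray $[o,\eta)$ between times $\|g\|-u$ and $\|g\|+L_j$ is the image under $g$ of the part of $[o,\xi)$ between times $u$ and $2u+L_j$.

The latter segment ends after $x_{j,1}$ begins. It cannot lie inside a later block $v_{j',i}$, since the norm of such a block is at most its distance from $o$. So it shares a nondegenerate arc with a marked letter of generation at least $j$.

It follows that $\eta$ contains a letter of some $\Gamma_{j',1}$ with $j'\ge j$, beginning before time $2T_j$. The set of such $\eta$ has measure
$$\lesssim U(2T_j)\sum_{j'\ge j}2^{-j'}/T_{j'}\lesssim2^{-j}.$$
A point of $\mathrm{WA}_{\Phi,\xi}\setminus G(\xi)$ lies in infinitely many of these sets. So $\mu(\mathrm{WA}_{\Phi,\xi})=0$.

Now let $W_j$ be the set of reduced words $a\,v_{j,i}\,y$, where $\|a\|\le T_j/2$, the word $a$ does not end in $\iota$, and $y$ is a long letter of $\Gamma_{j,i}$. Let $N_j(\eta)$ count the initial subwords of $\eta$ which lie in $W_j$. Words not ending in $\iota$ account for at least three quarters of $U(T)$. So by (6.1),
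$$\int N_j\,d\mu\asymp T_j\cdot2^j\cdot2^{-j}/T_j=1.$$
No $v_{j,i}$ contains a letter of generation $j$. Hence, if one word of $W_j$ properly extends another, the added part again belongs to $W_j$. This gives
$$\int N_j^2\,d\mu\lesssim\int N_j\,d\mu+\Big(\int N_j\,d\mu\Big)^2\lesssim1.$$
By the Cauchy–Schwarz inequality, $\mu(N_j\ge1)\gtrsim1$. So on a set of positive measure, $N_j\ge1$ for infinitely many $j$.

Suppose that $\eta$ begins with $a\,v_{j,i}\,y\in W_j$. Let $z$ be the part of $\tilde\xi$ preceding $v_{j,i}$, and put $g=az^{-1}$. By (6.2), $\|g\|\le\|a\|+t_{j,i}\le3T_j/4$ and
$$\langle\eta|g\tilde\xi\rangle\ge\|a\|+\|x_{j,i}\|/2\ge\|g\|+3L_j.$$
By (6.3), $\eta\in B(g\tilde\xi,r_K(\|g\|))$ once $j$ is large in terms of $K$. Thus $\mathrm{WA}_{\Phi,\tilde\xi}$ has positive measure, and hence full measure.

### 6.5. Proof of (iii)

Let $z$ be the part of $\xi$ preceding $v_{j,i}$, and put $h=z^{-1}$. Then $\langle ho|h\xi\rangle=0$, so $s(h)\le\sigma$ and $h\in P$.

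Let $j$ be large and $t\le T_j/2$. By (6.2) and (6.3), the ball $B^t_{h,K}$ contains the cylinder $[v_{j,i}y]$ for every long letter $y\in\Gamma_{j,1}$. As $i$ and $y$ vary these cylinders are disjoint, and their total measure is $\asymp1/T_j$. By (6.1),
$$S_P(K)\gtrsim\sum_{j\text{ large}}\frac{U(T_j/2)-U(T_{j-1})}{T_j}=\infty.\qquad∎$$

## 7. Proof of Theorem 7.1 (The monotonicity hypothesis)

Part (i) is case (B) of Sections 2–4. We prove (ii), allowing constants to depend on $\xi$. The hypotheses imply that $w([0,\infty))=\infty$ and $w([t,t+1])\to0$.

Fix a large $\tau$. For an interval $J$ put $Y(J)=\bigcup_{\|a\|\in J}\operatorname{Shad}(a,\tau)$. We claim that for $R\ge0$,
$$\mu(Y(J))\,w([0,R])\lesssim w\big(J+[-C,R+C]\big).\tag{7.1}$$
Let $\mathcal A'$ be given by Lemma 2.1 for $\{a:\|a\|\in J\}$. For $a\in\mathcal A'$ and $\|c\|\le R$, choose $f\in F$ with $a\preceq afc$. Then $\|afc\|=\|a\|+\|c\|+O(1)$. By (P3), the nonempty set $\operatorname{Shad}(afc,\tau_0)$ lies in $\operatorname{Shad}(a,\tau)$. So $afc$ determines $a$, and leaves at most $\#F$ choices for $c$. Summing $b^{-\delta\|afc\|}$ gives (7.1).

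Choose $R_j$ with $w([0,R_j])\ge2^j$. Then choose disjoint intervals $J_j=[t_j,t_j']$, tending to infinity, such that
$$w([t_j,t_j'-j])\ge1,\qquad w([t_j-j,\,t_j'+R_j+j])\le2.$$
To do so, take $t_j$ so large that intervals of length $R_j+2j$ beyond $t_j-j$ have weight at most $1/2$. Then take $t'_j$ minimal subject to the first inequality.

Let $\rho(t)$ be the least element of $\bigcup_jJ_j$ which is at least $t$, and put $\Phi(b^t)=b^{-\rho(t)}$. This function is admissible.

If $\|g\|+\log_bK\in J_j$, then $b^{\|g\|}r_K(\|g\|)=K^{-2}$. So every $j\ge\log_bK$ contributes at least $\Delta(K^{-2})$ to $S_1(K)$. This number is positive by (S1), and hence $S_1(K)=\infty$.

Now suppose that $\eta\in B_{g,1}$, and put $\rho=\rho(\|g\|)$. Since $\xi$ is uniformly radial, there is $k\in G$ with $k\preceq\xi$ and $\|k\|=2u(g)+\rho-\|g\|+O(1)$. Gromov's inequality gives $\langle g^{-1}o|ko\rangle=u(g)+O(1)$. It follows that
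$$\|gk\|=\rho+O(1),\qquad\langle g^{-1}o|\xi\rangle_{ko}=O(1).$$
Thus $gk\preceq g\xi$, and (P1) gives $gk\preceq\eta$.

Consequently every point of $\mathrm{WA}\setminus G(\xi)$ lies in $Y(J_j+[-C,C])$ for infinitely many $j$. By (7.1), these sets have measure $\lesssim2^{-j}$ for large $j$. The Borel–Cantelli lemma gives $\mu(\mathrm{WA})=0$. ∎
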